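\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Csp}{\mathrm{CSP}}
\newcommand{\lin}{\Gamma_{\mathrm{lin}}}
\newcommand{\NPP}{\mathrm{NP}^{\mathrm{PosSLP}}}
\newcommand{\coNPP}{\mathrm{coNP}^{\mathrm{PosSLP}}}
\newcommand{\cproblem}[3]{\par\medskip\noindent{\bf #1}\\ INPUT: #2\\ QUESTION: #3\par\medskip}

\begin{document}

\title{Short Certificates for Convex Semi-Algebraic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complexity of deciding exactly whether a system of convex semi-algebraic constraints has a solution. We compare it with PosSLP, the problem of deciding the sign of an integer given by an arithmetic circuit. We show that feasibility of convex polynomial inequalities, with no bound on the number of variables, the number of constraints or the degree, is PosSLP-hard and lies in $\NPP\cap\coNPP$. In particular, it is in NP if and only if PosSLP is. The same upper bound holds for the constraint satisfaction problem of every expansion of linear programming by finitely many convex bodies that are definable in $(\R;*,+)$ and have a Gromov hyperbolic Hilbert metric. This covers bodies with analytic boundary and bodies given by a single polynomial inequality. The central result is that solutions and Lagrange multipliers can be approximated to exponentially many digits by arithmetic circuits of polynomial size, however degenerate the system is.
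\end{abstract}

\maketitle

\section{Introduction}

A feasible system of rational linear inequalities has a solution of polynomial bit size, and an infeasible one has a Farkas certificate of polynomial bit size. For nonlinear convex constraints no such certificates are known. This article is about the following problem and its relatives.

\cproblem{Convex Polynomial Feasibility}
{Convex polynomials $f_1,\dots,f_m\in\Q[x_1,\dots,x_n]$, given as lists of monomials, with coefficients in binary and exponents in unary.}
{Is there an $x\in\R^n$ with $f_i(x)\le 0$ for all $i$?}

Convexity is NP-hard to test~\cite{AOPT}, so it is treated as a promise. The solutions may all be irrational or doubly exponentially large, and a system may be infeasible by a doubly exponentially small margin.

Bodirsky, Jonsson and von Oertzen~\cite{BJO} placed such questions in the framework of constraint satisfaction problems (CSPs). They considered expansions of
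\[\lin=(\R;\{(x,y,z)\mid x+y=z\},\le,\{1\}),\]
whose CSP is equivalent to linear programming. They call a relation \emph{essentially convex} if it omits only finitely many points of each segment between two of its points. They proved that a semi-algebraic relation which violates this condition at two rational points gives an NP-hard CSP, and that essentially convex semi-linear relations give a CSP in P. They left two questions open. Can an essentially convex relation definable in $(\R;*,+)$ give an NP-hard CSP? And what is the complexity of feasibility for convex polynomial inequalities? As a possible route they pointed to semidefinite programming and the Helton--Nie conjecture, which Scheiderer has since refuted~\cite{Scheiderer}.

We relate both questions to a problem of Allender et al.~\cite{ABKM}, which captures polynomial-time computation with exact rational arithmetic at unit cost.

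\cproblem{PosSLP}
{A circuit with gates $+,-,*$ and the constant $1$.}
{Is the integer computed by the circuit positive?}

\begin{thm}\label{thm:poly}
Convex Polynomial Feasibility is PosSLP-hard and lies in $\NPP\cap\coNPP$. Consequently, it is in NP if and only if it is in coNP, if and only if PosSLP is in NP.
\end{thm}

A \emph{convex body} is a compact convex set with non-empty interior.

\begin{thm}\label{thm:csp}
Let $\Gamma=(\lin,S_1,\dots,S_l)$, where each $S_i$ is definable in $(\R;*,+)$ without parameters and is one of the following:
\begin{enumerate}[(a)]
\item a set $\{f\le0\}$ for a convex polynomial $f$ with real algebraic coefficients;
\item a convex body with real-analytic boundary;
\item a convex body of the form $\{p\ge0\}$ for an arbitrary polynomial $p$;
\item a convex body whose Hilbert metric is Gromov hyperbolic.
\end{enumerate}
Then $\Csp(\Gamma)$ lies in $\NPP\cap\coNPP$. In particular, it is not NP-hard unless $\mathrm{coNP}\subseteq\NPP$.
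\end{thm}

In Section~\ref{sect:languages} we extend this to essentially convex relations built from such sets by Horn clauses. The oracle cannot be dropped unless PosSLP is in NP, since the single relation $x^2\le y$ already gives a PosSLP-hard CSP. The feasibility problem in~\cite{BJO} asks only that each inequality define a convex \emph{set}. Case (c) treats this version for a fixed finite list of bodies. With no restriction on the inequalities, it is NP-hard under randomized reductions (Proposition~\ref{prop:sets}). We do not settle the first question of~\cite{BJO} for all essentially convex relations, and our upper bounds are nondeterministic; see Section~\ref{sect:open}.

The earlier upper bounds that we know for these problems come from the existential theory of the reals. That class contains $\NPP$ and was recently placed in the counting hierarchy~\cite{OpenAI,Meiburg}. Ramana~\cite{Ramana} gave certificates for both answers to semidefinite feasibility, but they consist of arbitrary real numbers, whereas ours are bit strings. Slot, Steurer and Wiedmer~\cite{SSW} showed that one convex polynomial can be approximately minimized over a polyhedron in polynomial time. Their method needs a singly exponential bound on the solutions, which fails with many nonlinear constraints. Tarasov and Vyalyi~\cite{TV} reduced PosSLP to semidefinite feasibility, and Section~\ref{sect:hard} sharpens this to convex quadratic inequalities.

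Our certificates are circuits that compute exponentially many digits of a solution or of a vector of multipliers. Newton's method gives such circuits near a well-conditioned solution. Here, however, its region of convergence can be doubly exponentially small. We show that outside polynomially many exceptional scales, the problem is almost invariant under a weighted dilation centered at the solution. The center can then be located with a gain in digits proportional to the logarithmic distance to the nearest exceptional scale. A similar pattern of long steps between few events occurs for linear programs in the work of Vavasis and Ye~\cite{VY}.

\section{Preliminaries}

\subsection{Constraint satisfaction problems}
Let $\Gamma$ be a structure with finitely many relations. An instance of $\Csp(\Gamma)$ is a finite conjunction of atomic formulas, and the question is whether it is satisfiable in $\Gamma$. If $\Gamma$ expands $\lin$, then arbitrary rational linear inequalities can be expressed in polynomial time~\cite[Section 2.3]{BJO}. We use standard facts on semi-algebraic sets without further reference: quantifier elimination, definable choice, piecewise monotonicity in families, and polynomial growth; see~\cite{BCR,vdD}.

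\subsection{Regular convex functions}
Let $N$ be the size of the instance. We write $\poly$ for a quantity bounded by a polynomial in $N$. The polynomial may depend on the constraint language, but not on the instance. Logarithms have base $2$. A number $a>0$ is \emph{moderate} if $|\log a|\le\poly$, and \emph{tame} if $|\log a|\le2^{\poly}$. We write $a\lesssim b$ if $a\le cb$ for a moderate $c$, and $a\approx b$ if also $b\lesssim a$. A quantity is \emph{tiny} if it can be made smaller than $2^{-p(N)}$ for a polynomial $p$ of our choice. The Euclidean norm is $|\cdot|$.

For a differentiable convex function $f$ put
\[\beta_x(h)=f(x+h)-f(x)-\nabla f(x)\cdot h .\]

\begin{defi}
A differentiable convex function $f\colon\R^n\to\R$ is \emph{$(\Lambda,D)$-regular}, where $D\ge2$, if for all $x,h$ and all $t\ge1$,
\[\beta_x(-h)\le\Lambda\beta_x(h),\qquad \Lambda^{-1}t^{1+1/D}\beta_x(h)\le\beta_x(th)\le\Lambda t^D\beta_x(h).\]
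It is \emph{regular} if this holds with $\log\Lambda,D\le\poly$.
\end{defi}

This is a quantitative form of Benoist's quasisymmetric convexity~\cite{Benoist}. It is preserved, with the same constants, by sums, positive multiples and affine substitutions. Part (3) of the next lemma is the engulfing property of~\cite{CG}.

\begin{lem}\label{lem:regular}
If $f$ is regular, then for all $x,u,h$:
\begin{enumerate}
\item $\beta_x(u+h)\lesssim\beta_x(u)+\beta_x(h)$;
\item $|(\nabla f(x+u)-\nabla f(x))\cdot h|\lesssim\beta_x(u)+\beta_x(h)$;
\item $\beta_{x+u}(h)+\beta_x(u)\approx\beta_x(h)+\beta_x(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Convexity gives $2\beta_x(u+h)\le\beta_x(2u)+\beta_x(2h)$, hence (1). It also gives $\pm\nabla\beta_x(u)\cdot h\le\beta_x(u\pm h)$, hence (2). Therefore
\[\beta_{x+u}(h)=\beta_x(u+h)-\beta_x(u)-\nabla\beta_x(u)\cdot h\lesssim\beta_x(u)+\beta_x(h).\]
In particular $\beta_{x+u}(-u)\lesssim\beta_x(u)$. Exchanging $x$ and $x+u$ gives (3).
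\end{proof}

By (1), the zeros of $\beta_x$ form a linear space. It does not depend on $x$: if $\beta_x(h)=0$, then $\beta_{x+u}(th)$ is bounded in $t$ by (3), hence zero. So, up to an affine summand, $f$ is a strictly convex regular function composed with a linear map.

For strictly convex regular $f$ and a real number $\tau$, called the \emph{level}, let $|\cdot|_{x,\tau}$ be the norm with unit ball $\{h\mid\beta_x(h)+\beta_x(-h)\le2^\tau\}$. The definition and Lemma~\ref{lem:regular} give the following.
\begin{enumerate}[(N1)]
\item For $\gamma\ge0$ we have $2^{\gamma/D}|h|_{x,\tau}\lesssim|h|_{x,\tau-\gamma}\lesssim2^{\gamma D/(D+1)}|h|_{x,\tau}$.
\item Let $r=|h|_{x,\tau}$. If $r\lesssim1$, then $2^\tau r^D\lesssim\beta_x(h)\lesssim2^\tau r^{1+1/D}$. If $r\ge1$, then $\beta_x(h)\gtrsim2^\tau r$.
\item If $|u|_{x,\tau}\lesssim1$, then $|\cdot|_{x+u,\tau}\approx|\cdot|_{x,\tau}$ and
\[|(\nabla f(x+u)-\nabla f(x))\cdot h|\lesssim2^\tau|u|_{x,\tau}^{1/D}\,|h|_{x,\tau}.\]
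\end{enumerate}
For the last estimate, apply (2) to the multiple of $h$ that has the same norm as $u$. If $f$ is a sum of regular functions, the same argument bounds the gradient of each summand in the norm of $f$.

We often use the following \emph{coefficient estimate}, which follows by interpolation. If a univariate polynomial of degree at most $\poly$ is bounded by $M$ on $[-r,r]$, then its $i$-th coefficient is $\lesssim Mr^{-i}$ in absolute value.

\begin{lem}\label{lem:polyregular}
Let $f$ be a convex polynomial of degree at most $D\le\poly$, and write $\beta_x(th)=\sum_{k\ge2}a_kt^k$. Then $\beta_x(th)\approx\sum_k|a_k||t|^k$. In particular, $f$ is regular.
\end{lem}
\begin{proof}
We may assume $t=1$. The polynomial $q(t)=\frac{d^2}{dt^2}\beta_x(th)$ is non-negative, and $\beta_x(h)=\int_0^1(1-t)q(t)\,dt\ge\frac12\int_0^{1/2}|q|$. By Markov's inequality and interpolation, the last integral bounds the coefficients of $q$ up to a moderate factor.
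\end{proof}

\subsection{Circuits}
We use the following bound.

\begin{thm}[see~\cite{BasuRoy}]\label{thm:bound}
A true existential sentence of length $\poly$ over $(\R;*,+,\le,0,1)$ has witnesses of absolute value at most $2^{2^{\poly}}$.
\end{thm}

An \emph{ordinary circuit} has gates $+,-,*,/$ and the constant $1$. Its sign can be determined with a PosSLP oracle, by computing numerators and denominators separately. Dyadic numbers with $\poly$ bits, and tame powers of two, have circuits of size $\poly$.

Fix a finite set $\mathcal F$ of regular functions that are definable in $(\R;*,+)$ without parameters, and assume that it contains $t\mapsto t^2$. An \emph{extended circuit} may also evaluate members of $\mathcal F$ and their partial derivatives.

\begin{lem}\label{lem:ordinary}
The values of an extended circuit of size $\poly$ can be approximated within any tame error by an ordinary circuit of size $\poly$.
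\end{lem}
\begin{proof}
By quantifier elimination, the value of each additional gate is a root of a monic polynomial of bounded degree, whose coefficients are obtained from the arguments by boundedly many arithmetic gates. Add these gates. By Theorem~\ref{thm:bound}, applied to the values and their inverses, all non-zero values in the circuit are tame in absolute value.

Now evaluate the circuit approximately. The roots of a polynomial of bounded degree, if bounded by $M$, can be approximated within $e_0$ by $O(\log\log(M/e_0))$ arithmetic operations and comparisons~\cite{Renegar}. We keep the branch taken by this algorithm and select the appropriate root. Roots of monic polynomials depend H\"older continuously on the coefficients. So each gate turns a sufficiently small error $e$ into an error at most $Ce^c+e_0$, with $C$ tame and $c>0$ constant. There are $\poly$ gates, so a tame $e_0$ suffices.
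\end{proof}

\section{Hardness}\label{sect:hard}

\subsection{Convex quadratic inequalities}

\begin{thm}\label{thm:hard}
PosSLP reduces in polynomial time to Convex Polynomial Feasibility for quadratic polynomials, and to $\Csp((\lin,\{(x,y)\mid x^2\le y\}))$.
\end{thm}

We first replace multiplications by cube roots. Multiplying very small numbers by means of a curved function is a known device; see~\cite{MS}. We then show that convex quadratic inequalities can enforce a whole sequence of cube roots.

\begin{lem}\label{lem:cube}
There is a constant $t_0>0$ with the following property. From a PosSLP instance one can compute in polynomial time rational affine functions $a_j(t,x_1,\dots,x_{j-1})$, $1\le j\le r$, and $o(t,x_1,\dots,x_r)$ such that for $0<t\le t_0$ the numbers
\[\xi_j=a_j(t,\xi_1,\dots,\xi_{j-1})^{1/3}\]
satisfy $|\xi_j-1|\le t$, and $o(t,\xi)\ge0$ if and only if the instance is positive.
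\end{lem}
\begin{proof}
Replace the output $z$ by $2z-1$, so that it is not zero. Arrange the circuit in layers $0,\dots,s$. Layer $0$ consists of the constant $1$, every layer contains a gate of value $1$, and every gate in layer $i+1$ has the form $(\alpha a+\alpha'b)c$ with $a,b,c$ in layer $i$ and $\alpha,\alpha'\in\{-1,0,1\}$. All values are bounded by $B=2^{2^s}$. Put
\begin{align*}
\mathrm{sq}(u)&=3u-9\big((1+u)^{1/3}-1\big)=u^2+O(|u|^3),\\
\mathrm{mult}(u,v)&=\tfrac14\big(\mathrm{sq}(u+v)-\mathrm{sq}(u-v)\big)=uv+O\big((|u|+|v|)^3\big).
\end{align*}
Let $\eps$ be the result of applying $\mathrm{sq}$ to $t$ a total of $k$ times, so that $0<\eps\le(2t)^{2^k}$. Evaluate the circuit with $\eps$ in place of $1$ and $\mathrm{mult}$ in place of multiplication.

By induction, a gate of value $a$ in layer $i$ receives the value $\eps^{2^i}(a+e)$ with $|e|\le e_i$, where $e_0=0$ and $e_{i+1}=O(Be_i+B^3\eps)$. For a suitable $k=O(s)$ we get $e_s<1/2$, and all arguments of $\mathrm{sq}$ are at most $t$ in absolute value. So the output has the correct sign. Apart from the cube roots, all operations are affine.
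\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Use variables $x_j,y_j$; the rational number $t$ is chosen below. Let $\mathcal R$ be the set of the polynomials
\[r_{j1}=x_j^2-y_j,\qquad r_{j2}=x_jy_j-a_j,\qquad r_{j3}=y_j^2-a_jx_j .\]
They all vanish at the point $z$ with $x_j=\xi_j$ and $y_j=\xi_j^2$. Let $a_j'$ be the part of $a_j$ that is linear in $x$. Choose $L\ge1$ of polynomial bit size with $a_j'(x)^2\le L\sum_{i<j}x_i^2$ for all $j$, put $K=16L$, and let
\[Q=\sum_jK^{-j}(r_{j1}-r_{j2}+r_{j3}).\]
The quadratic part of $Q$ is
\[\sum_jK^{-j}(x_j^2-x_jy_j+y_j^2-a_j'x_j)\ge\sum_jK^{-j}\Big(\frac{x_j^2+y_j^2}4-a_j'^2\Big)\ge\frac18\sum_jK^{-j}(x_j^2+y_j^2).\]
So we can compute a rational $\eta>0$, independent of $t$, such that all polynomials $Q\pm\eta q$ with $q\in\mathcal R$ are strictly convex. Choose $t\le\min(t_0,\eta/4)$ of polynomial bit size.

We claim that $z$ is the only solution of the inequalities $Q\pm\eta q\le0$. Consider
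\[Q^*=\sum_jK^{-j}(\xi_j^2r_{j1}-\xi_jr_{j2}+r_{j3}).\]
The difference $Q^*-Q$ is a combination of $\mathcal R$ whose coefficients have absolute sum at most $4t\le\eta$. Hence $Q^*$ is a convex combination of the $Q\pm\eta q$. The derivatives of its $j$-th bracket with respect to $x_j$, $y_j$ and $a_j$ at $z$ are
\[2\xi_j^3-\xi_j^3-\xi_j^3,\qquad-\xi_j^2-\xi_j^2+2\xi_j^2,\qquad\xi_j-\xi_j ,\]
and all are zero. So $Q^*$ is strictly convex with minimum $0$ at $z$, and the claim follows.

Adding the inequality $o(t,x)\ge0$ completes the first reduction. For the second, write each quadratic polynomial as an affine function plus a non-negative rational combination of squares of rational linear forms, and bound each square by a new variable.
\end{proof}

\subsection{Inequalities that define convex sets}
If only the solution set of each inequality has to be convex, and the inequalities are part of the input, then hardness has a simple source.

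\begin{prop}\label{prop:sets}
Deciding feasibility of a polynomial inequality, under the promise that it defines a convex set, is NP-hard under randomized reductions.
\end{prop}
\begin{proof}
For a 3-CNF formula let $p=\sum_i(x_i^2-x_i)^2+\sum_C\prod_{\ell\in C}(1-\ell)^2$, where $C$ ranges over the clauses and $\neg x_i$ is read as $1-x_i$. Then $\{p\le0\}$ is the set of satisfying assignments. It is convex if it has at most one element. Satisfiability under this promise is NP-hard under randomized reductions~\cite{VV}.
\end{proof}

\section{Small Circuits for Solutions}\label{sect:main}

Throughout this section we work with one of two types of \emph{admissible} functions in $n\le\poly$ variables:
\begin{itemize}
\item convex polynomials of degree at most $\poly$; or
\item sums of an affine function and $\poly$ many terms $\lambda f(Mx+c)$ with $\lambda>0$ and $f\in\mathcal F$.
\end{itemize}
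The coefficients are arbitrary real numbers. Admissible functions are regular, and adding a convex quadratic polynomial preserves the type. An admissible $F$ is \emph{tame} if there is a tame $\kappa$ such that $\beta_x(h)\ge\kappa|h|^2$ for all $x,h$, and $|F|\le1/\kappa$ on the unit ball.

Circuits in this section may evaluate the given functions and their gradients. The phrase \emph{we can compute} means that $\poly$ further gates suffice. The circuit only has to exist. Its pivot choices, integer exponents and dyadic constants of $\poly$ bits may therefore depend on anything, including the solution. We do not mention the rounding of exponents to integers.

\begin{thm}\label{thm:min}
Let $F$ be tame and admissible, and let $\eps$ be tame. Then we can compute a point $x$ with $F(x)\le\min F+\eps$.
\end{thm}

\begin{thm}\label{thm:saddle}
Let $g_1,\dots,g_m$ be tame and admissible, with $m\le\poly$. Suppose that $z\in\R^n$ and $\nu\in[1,2]^m$ satisfy $\sum_i\nu_i\nabla g_i(z)=0$ and $|g_i(z)|\lesssim1$ for all $i$. Then we can compute $x\in\R^n$ and $\nu'\in[\frac12,3]^m$ such that
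\[|g_i(x)-g_i(z)|\le\tfrac14\ \text{ for all }i,\qquad\min\sum_i\nu_i'g_i\ge\sum_i\nu_ig_i(z)-\tfrac14 .\]
\end{thm}

\subsection{Frames and descent}

\begin{lem}\label{lem:frame}
Let $F$ be tame and admissible, let $x$ be a point already computed whose norm has a tame bound, and let $2^\tau$ be tame. We can compute a basis $b_1,\dots,b_n$ with $|\sum_jy_jb_j|_{x,\tau}\approx|y|$. If $|z-x|_{x,\tau}\lesssim1$, we can compute $x'$ such that $|z-x'|_{x,\tau}$ is tiny.
\end{lem}
\begin{proof}
We use Birkhoff orthogonality. Write $\|\cdot\|=|\cdot|_{x,\tau}$ and $s(h)=F(x+h)+F(x-h)-2F(x)$. Start with $U_1=\R^n$. Take a vector of maximum norm $1$ in $U_j$, and multiply it by a tame power of two to get $b_j$ with $1\le\|b_j\|\le2$. Let $U_{j+1}=U_j\cap\ker\nabla s(b_j)$. This is a complement of $b_j$ in $U_j$, because $\nabla s(b_j)\cdot b_j\ge s(b_j)>0$.

For $h\in U_{j+1}$, convexity gives $s(b_j+h)\ge s(b_j)\ge2^\tau$. Hence $|y|\le\|yb_j+h\|$ and $\|h\|\le3\|yb_j+h\|$ for all $y\in\R$. By induction,
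\[3^{-n}\max_j|y_j|\le\Big\|\sum_jy_jb_j\Big\|\le2\sum_j|y_j| .\]
For the second statement, round the coordinates of $z-x$ in this basis to $\poly$ bits.
\end{proof}

We call such a basis a \emph{frame} at $x$ of level $\tau$. In the next lemma, $\mathrm{err}$ is any function on $\R^n$, and $x$ \emph{has level} $\tau$ if $\mathrm{err}(x)\le2^\tau$.

\begin{lem}\label{lem:descent}
Let $\tau_0<\tau_1$ be integers of absolute value at most $2^{\poly}$, and let $P\le\poly$ be a power of two. For each power of two $\gamma\in[P,\tau_1-\tau_0]$, let $B_\gamma$ be a set covered by $P$ intervals of length $\gamma$. Suppose that from a point of integer level $\tau\in(\tau_0,\tau_1]$ we can compute
\begin{itemize}
\item a point of level $\tau-1$ (a \emph{short step}), and
\item a point of level $\tau-\gamma/P$, if $\tau\notin B_\gamma$ (a \emph{long step}).
\end{itemize}
Then from a point of level $\tau_1$ we can compute a point of level $\tau_0$.
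\end{lem}
\begin{proof}
We may assume $\tau_1-\tau_0\ge P$. Always take the long step with the largest possible $\gamma$, and a short step if there is none. Short steps start in $B_P$, so there are $O(P^2)$ of them. A long step with $2\gamma\le\tau_1-\tau_0$ starts in $B_{2\gamma}$, and at most $2P+1$ such steps start in each interval covering that set. There are $O(P)$ steps with the largest $\gamma$. Finally, $\gamma$ takes only $\poly$ values.
\end{proof}

In each application $P$ is chosen last. So $2^{-\gamma/\poly}$ may be assumed smaller than any moderate number that occurs. It then suffices to cover $B_\gamma$ by $\poly$ intervals and to reach $\mathrm{err}\lesssim2^{\tau-\gamma/\poly}$.

For Theorem~\ref{thm:min}, let $z$ be the minimizer, $\mathrm{err}(x)=F(x)-F(z)$ and $|\cdot|_\tau=|\cdot|_{z,\tau}$. The origin has level at most $2^{\poly}$, and the norms of points of that level have a tame bound. A point $x$ of level $\tau$ satisfies $|x-z|_\tau\lesssim1$. By (N3), a frame at $x$ is then also adapted to $|\cdot|_\tau$, and Lemma~\ref{lem:frame} gives the short step. The next two subsections give the long step for the two types, and thereby prove Theorem~\ref{thm:min}.

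\subsection{Convex polynomials}
In one variable, a cluster of $k$ roots is located by Newton's method for the $(k-1)$-st derivative~\cite{Renegar}. We combine this with Gaussian elimination.

For the analysis assume $z=0$ and $F(0)=0$, and let $F_k$ be the homogeneous part of $F$ of degree $k$. By Lemma~\ref{lem:polyregular},
\[|h|_\sigma\approx\mu_\sigma(h):=\max_{2\le k\le D}\big(2^{-\sigma}|F_k(h)|\big)^{1/k}.\]
The function $\sigma\mapsto\log\mu_\sigma(h)$ is convex and piecewise linear, and its slope jumps by at least $D^{-2}$ at each breakpoint.

\begin{lem}\label{lem:direction}
Let $|x|_\tau\lesssim1$, $\gamma'\ge P/2$ and $0\le s\le\gamma'/D^2$. Let $b\ne0$, and suppose that the same $k$ attains the maximum in $\mu_\sigma(b)$ for all $\sigma\in I=[\tau-s,\tau+\gamma']$. Write $F(y+tb)=\sum_iq_i(y)t^i$, and let $\ell$ be the affine approximation of $q_{k-1}$ at $x$. Then the projection $\pi$ along $b$ onto $\{\ell=0\}$ is defined, and for all $\sigma\in I$,
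\[|y|_\sigma\le1\quad\text{implies}\quad|\pi(y)|_\sigma\lesssim1 .\]
\end{lem}
\begin{proof}
Scale $F$ and $b$ so that $\tau=0$ and $|F_k(b)|=1$. Then $|b|_\sigma\approx2^{-\sigma/k}$ on $I$.

First, $k$ is even. Put $t=2^{\gamma'/(2k)}$. The hypothesis at $\sigma=0$ and at $\sigma=\gamma'$ gives $|F_i(b)|t^i\le t^{k-1}$ for $i\ne k$. Since $F(\pm tb)\ge0$ and $t>D$, we conclude that $k$ is even and $F_k(b)=1$.

For $\sigma\in I$, $|y|_\sigma\lesssim1$ and $|t|\le2^{\sigma/k}$ we have $0\le F(y+tb)\lesssim2^\sigma$. The coefficient estimate gives
\begin{equation}\label{eq:coef}
|q_i(y)|\lesssim2^{\sigma(1-i/k)}\qquad\text{for }|y|_\sigma\lesssim1 .
\end{equation}
Let $|y|_0,|h|_0\lesssim1$ and $a_i=h^T\nabla^2q_i(y)h$. By~\eqref{eq:coef} with $\sigma=0$, we have $|a_i|\lesssim1$ for all $i$. For $i\ge k$, (N1) and~\eqref{eq:coef} with $\sigma=\gamma'$ show that $|q_i(y+rh)|\lesssim1$ for $|r|\le2^{\gamma'/D}$. Hence $|a_i|\lesssim2^{-2\gamma'/D}$ for $i\ge k$. Taking $y=0$ and $h=x$, we also get $|q_k(x)-1|\lesssim2^{-\gamma'/D}$. So $\nabla\ell\cdot b=kq_k(x)\ge1$, and $\pi$ is defined.

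Convexity of $F$ gives $\sum_ia_it^i\ge0$ for all $t$. Use this for $t=\pm t_1$ with $t_1=2^{\gamma'/D^2}$. Since $k-1$ is odd,
\[|a_{k-1}|\,t_1^{k-1}\le\sum_{i\ne k-1}|a_i|t_1^i\lesssim t_1^{k-2}+t_1^D2^{-2\gamma'/D}.\]
Thus $|a_{k-1}|\lesssim1/t_1\le2^{-s}$. By Taylor's theorem, $|q_{k-1}(y)-\ell(y)|\lesssim2^{-s}$ for $|y|_0\le1$.

We claim that $|\ell(y)|\lesssim2^{\sigma/k}$ whenever $\sigma\in I$ and $|y|_\sigma\le1$. For $\sigma\le0$ this follows from the last estimate and~\eqref{eq:coef}. For $\sigma\ge0$ we have $|x|_\sigma\lesssim1$, and the claim follows from~\eqref{eq:coef} and the coefficient estimate for $r\mapsto q_{k-1}(x+r(y-x))$. Since $\pi(y)=y-\ell(y)b/(\nabla\ell\cdot b)$, the lemma follows.
\end{proof}

\emph{The exceptional levels.} Let $V_j$ be spanned by the unit vectors $e_1,\dots,e_j$. Let $v_j(\sigma)$ be the logarithm of the $j$-dimensional volume of the unit ball of $|\cdot|_\sigma$ in $V_j$, and $v_0=0$. Then $v_j$ is non-decreasing and $j$-Lipschitz.

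It is also concave up to an additive error $\poly$. Given $\sigma_0<\sigma_1$, choose a basis $u_1,\dots,u_j$ of $V_j$ of determinant $1$ that is orthogonal for the John ellipsoids of both balls. Every ball contains the cross-polytope spanned by the normalized $u_i$, so
\[v_j(\sigma)\ge-\sum_i\log\mu_\sigma(u_i)-\poly .\]
The right side is concave in $\sigma$, and at $\sigma_0$ and $\sigma_1$ equality holds up to $\poly$. So $v_j$ is within $\poly$ of its concave envelope $\bar v_j$, whose slopes lie in $[0,n]$.

Put $\delta=1/(200nD^4)$. Let $B_\gamma$ be the set of $\tau$ such that the slope of some $\bar v_j$ drops by more than $\delta$ on $[\tau-\gamma,\tau+\gamma]$. For each $j$, at most $n/\delta$ such intervals are pairwise disjoint. Hence $B_\gamma$ is covered by $O(n^2/\delta)$ intervals of length $\gamma$. If $\tau\notin B_\gamma$, then each $v_j$ is within $3\delta\gamma$ of an affine function on $[\tau-\gamma,\tau+\gamma]$.

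\emph{The long step.} Let $x$ have level $\tau\notin B_\gamma$. Put
\[s=\frac{\gamma}{2D^2},\qquad\theta=\frac{s}{2n},\qquad I_j=[\tau-s+j\theta,\ \tau+\gamma-j\theta].\]
We construct affine projections $\pi_1,\dots,\pi_n$, with linear parts $\Pi_1,\dots,\Pi_n$, such that $\pi_j$ satisfies the conclusion of Lemma~\ref{lem:direction} on $I_j$. Suppose that $\pi_1,\dots,\pi_{j-1}$ are given, and let
\[b_j=\Pi_{j-1}\cdots\Pi_1e_j .\]
The map $\pi_j$ will be a projection along $b_j$. By induction, $b_j\in e_j+V_{j-1}$, and $\Pi_{j-1}\cdots\Pi_1$ annihilates $V_{j-1}$. For $\sigma\in I_{j-1}$ this product has moderate norm with respect to $|\cdot|_\sigma$. So $|b_j|_\sigma\approx d_\sigma$, where $d_\sigma$ is the distance from $e_j$ to $V_{j-1}$ in that norm. The unit ball in $V_j$ has height $1/d_\sigma$ over its central section, which is its largest parallel section. Therefore
\[\big|\log\mu_\sigma(b_j)-\big(v_{j-1}(\sigma)-v_j(\sigma)\big)\big|\le\poly\qquad(\sigma\in I_{j-1}).\]
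So $\log\mu_\sigma(b_j)$ is within $7\delta\gamma$ of an affine function on $I_{j-1}$. A breakpoint in $I_j$ would give a second difference with step $\theta$ of at least $\theta/D^2>28\delta\gamma$, which is impossible. Hence Lemma~\ref{lem:direction} applies to $b_j$, $I_j$ and the original point $x$, and it yields $\pi_j$. The moderate constant in the lemma is the same for all $j$. We can compute $\pi_j$ by interpolating $F$ and $\nabla F$ on the line $x+\R b_j$.

Let $x'=\pi_n\cdots\pi_1(x)$. Since $\Pi_n\cdots\Pi_1=0$, we also have $x'=\pi_n\cdots\pi_1(0)$. Thus $|x'|_{\tau-s/2}\lesssim1$, and so $F(x')\lesssim2^{\tau-\gamma/(4D^2)}$. This is the long step.

\subsection{Semi-algebraic functions}
A function $g$ that is homogeneous for a matrix $W$ of weights satisfies Euler's identity $\nabla g(h)\cdot Wh=g(h)$. We show that this identity holds approximately at most levels, and then use it to locate the minimizer.

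\begin{lem}\label{lem:euler}
Let $f\colon\R^d\to\R$ be a fixed strictly convex regular semi-algebraic function. There are constants $C,c>0$ and a finite set $\mathcal W\subset\Q\cap(0,1)$ such that for each $u\in\R^d$ there is a set of at most $C$ exceptional levels with the following property. If $\tau$ has distance at least $\gamma$ from them, then there are an invertible matrix $A$ and a diagonal matrix $W$ with diagonal entries in $\mathcal W$ such that $g(h)=2^{-\tau}\beta_u(Ah)$ satisfies
\[C^{-1}<g(h)<C\ \text{ for }|h|=1,\qquad|\nabla g(h)\cdot Wh-g(h)|\le C2^{-c\gamma}\ \text{ for }|h|\le1 .\]
\end{lem}
\begin{proof}
By quantifier elimination there is an $E$ such that the graph of each function $t\mapsto\beta_u(th)$ lies on a plane curve of degree at most $E$. Let $\mathcal W$ consist of the fractions in $(0,1)$ with denominator at most $E$.

Let $\mathcal G$ be the class of semi-algebraic functions $g$ on $\R^d$ that are regular with the constants of $f$, satisfy $g(0)=0<g(h)$ for $h\ne0$, and obey the same degree bound on all lines through $0$. By John's theorem and regularity there is a $C_0$ such that for all $g\in\mathcal G$ and $T>0$, some function $g(Ah)/T$ is \emph{normalized}, that is, lies in $[C_0^{-1},C_0]$ on the unit sphere. Normalized functions are locally uniformly bounded, and by (N3) their gradients are locally equicontinuous. So a semi-algebraic one-parameter family of normalized members of $\mathcal G$ has a limit in $\mathcal G$, and the functions and their gradients converge locally uniformly.

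Let $\Delta(g,T)$ be the infimum of $\max_{|h|\le1}|\nabla\tilde g(h)\cdot Wh-\tilde g(h)|$. Here $\tilde g=g(A\,\cdot)/T$ ranges over the functions with values in $(C_1^{-1},C_1)$ on the unit sphere, and $W$ over the diagonal matrices with diagonal entries in $\mathcal W$. The constant $C_1>C_0$ is chosen in the proof of the first claim.

\emph{Claim 1. For $g\in\mathcal G$ we have $\Delta(g,T)\to0$ as $T\to0$.} Choose normalizing matrices $A(T)$ semi-algebraically. By regularity, $A(T)^{-1}A(\lambda T)$ is bounded for each $\lambda>0$, and for $\lambda\in[1,2]$ the bound does not depend on $g$. So the limits
\[g_0(h)=\lim_{T\to0}g(A(T)h)/T,\qquad H(\lambda)=\lim_{T\to0}A(T)^{-1}A(\lambda T)\]
exist, and $g_0(H(\lambda)h)=\lambda g_0(h)$. The map $H$ is a semi-algebraic homomorphism from the positive reals to $\mathrm{GL}_d(\R)$. Hence $H(\lambda)=\lambda^W$ for a matrix $W$. Since no logarithms, oscillations or irrational powers can occur, $W$ is diagonalizable with rational eigenvalues.

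For an eigenvector $b$ with eigenvalue $w$ we have $g_0(\lambda^wb)=\lambda g_0(b)$. Regularity gives $0<w<1$, and the degree bound gives $w\in\mathcal W$. The spectral projections of $W$ are linear combinations of finitely many $H(\lambda)$ with $\lambda\in[1,2]$, with coefficients depending only on $\mathcal W$. So $W$ is diagonal in a basis of bounded condition number, and this bound determines $C_1$. Differentiating at $\lambda=1$ gives the exact Euler identity for $g_0$. The claim follows.

\emph{Claim 2. The function $\omega(r)=\sup_{u,T}\inf_{T/r\le T'\le T}\Delta(\beta_u,T')$ tends to $0$ as $r\to\infty$.} Otherwise there are $\eta>0$ and a semi-algebraic family of normalized functions $g_r=\beta_{u(r)}(A(r)\,\cdot)/T(r)$ with $\Delta(g_r,T')\ge\eta$ for all $T'\in[1/r,1]$. Its limit $g$ satisfies $\Delta(g,T')<\eta$ for some $T'<1$, by Claim 1. Then $\Delta(g_r,T')<\eta$ for large $r$, a contradiction.

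Since $\omega$ is bounded and semi-algebraic, $\omega(r)=O(r^{-2c})$ for some $c>0$. For each $u$, the function $\sigma\mapsto\Delta(\beta_u,2^\sigma)$ is monotone on each of boundedly many intervals, and we let the exceptional levels be their endpoints. If $\tau$ has distance at least $\gamma$ from them, then the value at $\tau$ is the minimum on $[\tau-\gamma/2,\tau]$ or on $[\tau,\tau+\gamma/2]$. So it is at most $\omega(2^{\gamma/2})=O(2^{-c\gamma})$.
\end{proof}

We pass from single terms to their sum. Let $G(h)=F(z+h)-F(z)$.

\begin{lem}\label{lem:sum}
There are a set $\mathcal E$ of $\poly$ many levels, a constant $c'>0$ and a moderate $\rho$ with the following property. If $\tau\in[\tau_0,\tau_1]$ has distance at least $\gamma\ge P$ from $\mathcal E$, then there is a linear map $W^*$ such that
\[|\nabla G(h)\cdot W^*h-G(h)|\le2^{\tau-c'\gamma}\qquad\text{for }|h|_\tau\le\rho,\]
and $W^*$, $(W^*)^{-1}$ and $(I-W^*)^{-1}$ have norm $\lesssim1$ with respect to $|\cdot|_\tau$.
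\end{lem}
\begin{proof}
Write $G(h)=\sum_i\lambda_i\beta^i_{u_i}(M_ih)$, where $\beta^i$ belongs to the strictly convex part of a member of $\mathcal F$. The map $M=(M_i)_i$ is injective. Apply Lemma~\ref{lem:euler} with common $C$, $c\le1$ and $\mathcal W$, and let $q$ be a common denominator of $\mathcal W$. Let $\mathcal E_0$ consist of $\tau_0$, $\tau_1$ and the exceptional levels of all terms, shifted by $\log\lambda_i$.

Let $\sigma$ have distance $\ell$ from $\mathcal E_0$, where $\ell$ exceeds a large constant. We call $[\sigma-c\ell/2,\sigma]$ a \emph{window}. Lemma~\ref{lem:euler} gives $A_i,W_i,g_i$ with $2^{-\sigma}G(h)=\sum_ig_i(A_i^{-1}M_ih)$. For $0\le t\le c\ell/2$ put $g_i^t(y)=2^tg_i(2^{-tW_i}y)$. On the unit ball, $g_i^t$ satisfies Euler's identity with error at most $C2^{t-c\ell}$. The derivative of $g_i^t$ in $t$ is $-\ln2$ times this error. So $g_i^t$ stays between positive constants on the unit sphere. With $A=\bigoplus_iA_i$, $W=\bigoplus_iW_i$ and $y(h)=2^{tW}A^{-1}Mh$, we get at level $\tau=\sigma-t$
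\begin{equation}\label{eq:window}
2^{-\tau}G(h)=\sum_ig_i^t(y_i(h)),\qquad|h|_\tau\approx|y(h)| .
\end{equation}

The $n\times n$ minors of $2^{tW}A^{-1}M$ have the form $p_B2^{t\,w(B)}$, where $w(B)$ is the sum of the diagonal entries $w_l$ of $W$ over the rows $l\in B$. The convex function $\varphi(t)=\max_B(\log|p_B|+t\,w(B))$ has slopes in $\frac1q\mathbb Z\cap[0,n]$. So it has at most $qn$ breakpoints.

The length of a window is proportional to its distance from $\mathcal E_0$. Hence $\poly$ many windows cover all levels in $[\tau_0,\tau_1]$ outside a constant distance from $\mathcal E_0$. Let $\mathcal E$ consist of $\mathcal E_0$, the endpoints of these windows, and the levels of the breakpoints in each of them.

Let $\tau$ have distance at least $\gamma$ from $\mathcal E$. Then $[\tau-\gamma,\tau+\gamma]$ lies in one window, so the errors in Euler's identity are at most $C2^{-c\ell/2}\le C2^{-2\gamma}$. Let $B$ index a minor of largest absolute value at $t=\sigma-\tau$. The other coordinates of $y(h)$ are given by $y_l=\sum_{l'\in B}Z_{ll'}y_{l'}$, where $Z_{ll'}$ is a quotient of two minors. So $|Z_{ll'}|\le1$. If $w_l\ne w_{l'}$, then the slopes of these two minors differ by at least $1/q$. As $\varphi$ is affine on $[t-\gamma,t+\gamma]$, in this case $|Z_{ll'}|\le2^{-\gamma/q}$.

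Define $W^*$ by $y_l(W^*h)=w_ly_l(h)$ for $l\in B$. It is diagonal in the coordinates $(y_l)_{l\in B}$, which gives the bounds on the norms. Moreover $|y(W^*h)-Wy(h)|\lesssim2^{-\gamma/q}|y(h)|$. Sum the Euler identities in~\eqref{eq:window} for $|y(h)|\le1$. This gives the lemma with $c'=1/(2q)$.
\end{proof}

\emph{The long step.} Let $B_\gamma$ be the $\gamma$-neighborhood of $\mathcal E$, let $x$ have level $\tau\notin B_\gamma$, and put $\eps=2^{-c'\gamma}$. Take a frame at $x$ and let
\[\Phi(y)=2^{-\tau}\Big(F\big(x+\textstyle\sum_jy_jb_j\big)-F(x)\Big),\]
with minimizer $\zeta$. For $\vartheta=(W,v,\alpha)\in\R^r$, where $r=n^2+n+1$, put
\[e_\vartheta(y)=\nabla\Phi(y)\cdot(Wy+v)+\alpha-\Phi(y)=a(y)\cdot\vartheta-\Phi(y).\]
By Lemma~\ref{lem:sum}, the vector $\vartheta^*=(W^*,-W^*\zeta,\Phi(\zeta))$ has norm $\lesssim1$, and $|e_{\vartheta^*}|\le\eps$ on a ball $U$ of moderate radius around $\zeta$. On $U$ we have $|a(y)|\lesssim1$.

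We fit $\vartheta$ by least squares, and bound the number of samples by the determinant argument used in online regression~\cite[Chapter 11]{CL}. Fix a tiny $\eta$ and a dyadic vector $\tilde\vartheta$ of $\poly$ bits with $|\tilde\vartheta-\vartheta^*|\le\eta$. For a list $Y$ of points of $U$, let $\vartheta_Y$ minimize
\[\sum_{y\in Y}e_\vartheta(y)^2+(\eps/\eta)^2|\vartheta-\tilde\vartheta|^2 .\]
We can compute $\vartheta_Y$ by solving a linear system. This non-negative quadratic function has the matrix $H_Y=(\eps/\eta)^2I+\sum_{y\in Y}a(y)a(y)^T$, and its value at $\vartheta^*$ is at most $(|Y|+1)\eps^2$. Hence $(\vartheta_Y-\vartheta^*)^TH_Y(\vartheta_Y-\vartheta^*)\le(|Y|+1)\eps^2$. As long as $|Y|\le\poly$, it follows that $|\vartheta_Y-\vartheta^*|$ is tiny and
\begin{equation}\label{eq:fit}
|e_{\vartheta_Y}(y)|\lesssim\eps\big(1+a(y)^TH_Y^{-1}a(y)\big)^{1/2}\qquad(y\in U).
\end{equation}

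Start with $Y$ empty. In each round compute $\vartheta_Y=(W,v,\alpha)$ and $y^0=-W^{-1}v$, and append the points $y^0$ and $y^j=y^0+\eps^{1/4}e_j$, $1\le j\le n$, to $Y$. The inverses of $W$ and $I-W$ have norm $\lesssim1$, and $|y^0-\zeta|$ is tiny. So the new points lie in $U$.

Suppose that $|e_{\vartheta_Y}|>\eps^{1/2}$ at one of them. By~\eqref{eq:fit}, the round multiplies $\det H_Y$ by at least $\eps^{-1/2}$. But $\eps^{2r}\le\det H_Y\le\eps^{-r}$. So in one of the first $6r+1$ rounds, $|e_{\vartheta_Y}|\le\eps^{1/2}$ at all new points. By (N3),
\[\big|e_{\vartheta_Y}(y^j)-e_{\vartheta_Y}(y^0)-\eps^{1/4}\,\nabla\Phi(y^0)\cdot(W-I)e_j\big|\lesssim\eps^{(1+1/D)/4}.\]
In that round we therefore have $|\nabla\Phi(y^0)|\lesssim\eps^{1/(4D)}$, and
\[\Phi(y^0)-\Phi(\zeta)\le\nabla\Phi(y^0)\cdot(y^0-\zeta)\lesssim2^{-c'\gamma/(4D)}.\]
This is the long step, and the proof of Theorem~\ref{thm:min} is complete.

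\subsection{Several constraints}
Theorem~\ref{thm:min} does not directly give Theorem~\ref{thm:saddle}, because only polynomially many digits of $\nu$ can be built into the circuit. We refine the point and the multipliers together.

\begin{proof}[Proof of Theorem~\ref{thm:saddle}]
Write $g=(g_1,\dots,g_m)$, let $J_x$ be its Jacobian at $x$, and put $J=J_z$. Norms and frames refer to $\sum_ig_i$, and $G$ is the function $\beta_z$ of this sum. Put
\[\mathrm{err}(x)=G(x-z)+|J(x-z)| .\]
Then $|g(x)-g(z)|\le\mathrm{err}(x)$. The point $z$ minimizes the tame function $\sum_i\nu_ig_i$, so the origin has level at most $2^{\poly}$. We apply Lemma~\ref{lem:descent} with a level $\tau_0\ge-\poly$ for which $2^{\tau_0}$ is tiny.

Let $x$ have level $\tau$. Divide $g$ by $2^\tau$, and use the coordinates of a frame at $x$ of level $\tau$. By (N3),
\begin{equation}\label{eq:jac}
|x-z|\lesssim1,\qquad\|J_x-J\|\lesssim1,\qquad|J_x(x-z)|\lesssim1 .
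\end{equation}

\emph{The short step.} Apply Lemma~\ref{lem:frame} at $x$ to $y\mapsto\sum_ig_i(y)+|J_x(y-x)|^2$, at level $0$ in the present units. We get $x'$ such that $|x'-z|$ and $|J_x(x'-z)|$ are tiny. So $x'$ has level $\tau-1$.

\emph{The exceptional levels.} In the original units, let $s_j(\sigma)$ be the $j$-th singular value of $2^{-\sigma}J$ with respect to the John ellipsoid of $|\cdot|_{z,\sigma}$. By (N1) and the minimax principle, $s_j(\sigma-t)\gtrsim2^{t/(D+1)}s_j(\sigma)$ for $t\ge0$. Hence the levels with $2^{-2\gamma}\le s_j(\sigma)\le2^{2\gamma}$ lie in an interval of length $O(D\gamma)$. Let $B_\gamma$ be the union of these intervals and $[\tau_0,\gamma]$.

\emph{The long step.} Let $\tau\notin B_\gamma$ and $\theta=2^{-\gamma/2}$. In the present units, $|g(z)|\lesssim\theta$, and each singular value of $J$ is at least $\theta^{-2}$ or at most $\theta^2$.

First we choose multipliers. Let $\tilde\nu$ be dyadic with $|\tilde\nu-\nu|\le\eta$, where $\eta$ is tiny. Let $\nu'$ minimize $|\nu'-\tilde\nu|^2+\eta^2|J_x^T\nu'|^2$. Since $J^T\nu=0$, the value at $\nu$ is $\lesssim\eta^2$ by~\eqref{eq:jac}. So $\nu'\in[\frac12,3]^m$ and $|J^T\nu'|\lesssim1$. Split a vector $h$ as $h_1+h_2$ according to the large and the small singular values of $J$. Then $|h_1|\le\theta^2|Jh|$ and $|Jh_2|\le\theta^2|h|$, and therefore
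\begin{equation}\label{eq:linear}
|\nu'\cdot Jh|\lesssim\theta^2(|Jh|+|h|).
\end{equation}

Next, the function $F(y)=\nu'\cdot g(y)+\theta|J_x(y-x)|^2$ is tame and admissible in the original coordinates. By Theorem~\ref{thm:min} we can compute $y$ with $F(y)\le F(z)+\theta$. Put $h=y-z$ and $a=|J_x(y-x)|$. By~\eqref{eq:jac} we have $|Jh|\lesssim1+a+|h|$. Together with~\eqref{eq:linear}, this gives
\[G(h)+\theta a^2\lesssim\theta+\theta^2(a+|h|).\]
By (N2), $|h|\lesssim1+G(h)$, and $a\le1+a^2$. So the last term can be absorbed. We obtain $G(h)\lesssim\theta$ and $a\lesssim1$. Hence $|h|\lesssim\theta^{1/D}$ and $|Jh|\lesssim1$.

Finally we correct the linear part. We have $|g(y)-Jh|\lesssim\theta$, so $|g(y)|\lesssim1$ and $|g(y)-J_xh|\lesssim\theta^{1/D}$. Put
\[R=(I+\theta^2J_xJ_x^T)^{-1},\qquad d=\theta^2J_x^TR\,g(y).\]
Each singular value of $J_x$ is at least $\theta^{-2}/2$ or is $\lesssim1$. So $\|R\|\le1$ and $\|RJ_x\|\lesssim1$. It follows that $|d|\lesssim\theta^2$ and
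\[|g(y)-J_xd|=|R\,g(y)|\lesssim\theta^{1/D}.\]
Thus $|J(h-d)|\lesssim\theta^{1/D}$ and $G(h-d)\lesssim\theta$. In the original units, $\mathrm{err}(y-d)\lesssim2^{\tau-\gamma/(2D)}$. This is the long step.

\emph{The final multipliers.} Lemma~\ref{lem:descent} gives a point $x$ with tiny error, which proves the first assertion. Now take a frame at $x$ of level $0$. By (N2) and (N3), $\|J_x-J\|$ is tiny. Let $\nu'$ minimize $|\nu'-\tilde\nu|^2+|J_x^T\nu'|^2$. The value at $\nu$ is tiny, so $|\nu'-\nu|$ and $|J^T\nu'|$ are tiny. For all $h$,
\[\nu'\cdot g(z+h)\ge\nu'\cdot g(z)-|J^T\nu'|\,|h|+\tfrac12G(h)\ge\nu\cdot g(z)-\tfrac14,\]
because $|h|\lesssim1+G(h)$ and $|g(z)|\lesssim1$.
\end{proof}

\section{Applications}

\subsection{Systems of convex inequalities}

\begin{thm}\label{thm:systems}
Consider systems of inequalities $f_i\le0$ and $f_i<0$ of either of the following kinds:
\begin{itemize}
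\item the $f_i$ are convex polynomials, given as in the introduction; or
\item each $f_i$ is a rational affine function, or a member of $\mathcal F$ applied to some of the variables.
\end{itemize}
Feasibility of such systems lies in $\NPP\cap\coNPP$.
\end{thm}
\begin{proof}
We first create a gap. By Theorem~\ref{thm:bound} there is a tame power of two $\rho$ such that a feasible system has a solution with $|x|\le\rho$ and with $f_i(x)\le-1/\rho$ for the strict inequalities. Replace these by $f_i+1/\rho\le0$, and add $|x|^2-\rho^2\le0$. Call the resulting functions $f_1,\dots,f_m$ again.

The system is feasible if and only if $\mu=\min_x\max_if_i(x)$ is at most $0$. The number $\mu$ is defined by a short existential formula, namely the optimality conditions. Applying Theorem~\ref{thm:bound} to $1/\mu$, we get a tame power of two $\eps$ such that $\mu\le0$ or $\mu\ge4\eps$. Both $\rho$ and $\eps$ depend only on $N$. Put
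\[\tilde f_i(x)=f_i(x)-2\eps+\eps|x|^2/\rho^2 .\]
These functions are tame and admissible. If the system is feasible, some $x_0$ satisfies $\tilde f_i(x_0)\le-\eps$ for all $i$. Otherwise $\max_i\tilde f_i\ge2\eps$ everywhere.

\emph{Feasible systems.} Let $z$ maximize $\sum_i\ln(-\tilde f_i)$, and put $\lambda_i=-1/\tilde f_i(z)$. Then $\sum_i\lambda_i\nabla\tilde f_i(z)=0$. Hence $\sum_i\lambda_i\tilde f_i(x_0)\ge-m$, so $\lambda_i\le m/\eps$. Since $-\tilde f_i$ has a tame upper bound, $\lambda_i$ is tame. Choose powers of two $w_i$ with $\nu_i=\lambda_i/w_i\in[1,2]$, and let $g_i=w_i\tilde f_i$. Then $-1\le g_i(z)\le-\frac12$.

Theorem~\ref{thm:saddle} gives a point with $g_i\le-\frac14$ for all $i$. By Lemma~\ref{lem:ordinary}, an ordinary circuit of size $\poly$ computes a point $x$ with $\tilde f_i(x)\le0$ for all $i$. This circuit is the certificate. It is checked with a PosSLP oracle, using fixed quantifier-free formulas for the members of $\mathcal F$.

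\emph{Infeasible systems.} For $\lambda$ in the open positive orthant let $\psi(\lambda)=\min\sum_i\lambda_i\tilde f_i$. The minimizer $z$ is unique, so $\psi$ is differentiable, with partial derivatives $\tilde f_i(z)$. By the minimax theorem, some convex combination of the $\tilde f_i$ is at least $2\eps$ everywhere. Increasing each coefficient by a small tame amount, we find a vector $\lambda^1$ with tame entries and $\psi(\lambda^1)\ge\eps$.

Let $\lambda$ maximize $\ln\psi(\lambda)+\sum_i(\ln\lambda_i-\lambda_i)$. The maximum exists because $\psi(\lambda)\le\sum_i\lambda_i\tilde f_i(0)$. The optimality conditions are
\[\lambda_i\tilde f_i(z)/\psi(\lambda)=\lambda_i-1\qquad(1\le i\le m).\]
Summing them gives $\sum_i\lambda_i=m+1$. Comparison with $\lambda^1$ now shows that $\psi(\lambda)$ and all $\lambda_i$ are tame. Choose powers of two $w_i$ with $\nu_i=\lambda_i/(\psi(\lambda)w_i)\in[1,2]$, and let $g_i=w_i\tilde f_i$. Then $|g_i(z)|\le m$ and $\sum_i\nu_ig_i(z)=1$.

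Theorem~\ref{thm:saddle} gives coefficients $\lambda_i'=\nu_i'w_i>0$ such that $F=\sum_i\lambda'_i\tilde f_i$ is at least $\frac34$ everywhere. Put $\kappa=\eps\rho^{-2}\sum_i\lambda_i'$. By strong convexity, every $x$ satisfies
\[\min F\ge F(x)-|\nabla F(x)|^2/(4\kappa).\]
By Theorem~\ref{thm:min} with a sufficiently small tame error, we can compute an $x$ for which the right side is at least $\frac12$.

The certificate consists of ordinary circuits for approximations of $\lambda'$ and $x$, and for upper and lower bounds on the values and partial derivatives of the $f_i$ at the approximate point. They exist by Lemma~\ref{lem:ordinary}. With a PosSLP oracle one checks the bounds, the positivity of the coefficients, and that the bounds make the right side positive. This proves that no point satisfies $\tilde f_i\le0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
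The first sentence follows from Theorems~\ref{thm:hard} and~\ref{thm:systems}. PosSLP reduces to its complement by $z\mapsto1-z$. So if Convex Polynomial Feasibility is in NP or in coNP, then PosSLP is in $\mathrm{NP}\cap\mathrm{coNP}$. Conversely, if PosSLP is in NP, then it is in $\mathrm{NP}\cap\mathrm{coNP}$, and $\NPP=\mathrm{NP}$.
\end{proof}

\subsection{Constraint languages}\label{sect:languages}
Call a relation \emph{regular Horn} if it is defined by a conjunction of clauses
\[\ell_1\ne0\vee\dots\vee\ell_k\ne0\vee f\le0,\]
where $k\ge0$, the $\ell_j$ are rational affine functions, and $f$ is regular and definable without parameters. Such relations are essentially convex. For rational affine $f$ one gets exactly the essentially convex semi-linear relations~\cite{BJO}.

\begin{thm}\label{thm:horn}
If $\Gamma$ expands $\lin$ by finitely many regular Horn relations, then $\Csp(\Gamma)$ lies in $\NPP\cap\coNPP$.
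\end{thm}
\begin{proof}
We use Horn propagation as in~\cite{JB}. Start with the empty system $\Sigma$. While there is an unused clause all of whose $\ell_j$ vanish on the solution set of $\Sigma$, add its inequality $f\le0$ to $\Sigma$. Every solution of the instance satisfies $\Sigma$. If the final $\Sigma$ is feasible, then each unused clause gives a proper affine subspace that does not contain its convex solution set. Finitely many such subspaces do not cover this set, so the instance is satisfiable.

All tests are feasibility questions as in Theorem~\ref{thm:systems}. The class $\NPP\cap\coNPP$ is closed under polynomial-time Turing reductions.
\end{proof}

It remains to show that the bodies in Theorem~\ref{thm:csp} have the form $\{f\le0\}$ with $f$ regular. An open subset of real projective space is \emph{properly convex} if it is convex and bounded in some affine chart. Call it \emph{$\delta$-hyperbolic} if its Hilbert metric is, and \emph{hyperbolic} if this holds for some $\delta$. The property passes to projective images and plane sections with the same $\delta$. We need only the following facts. Limits are taken in the Hausdorff topology.

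\begin{thm}[Benoist~\cite{Benoist}; Karlsson and Noskov~\cite{KN}]\label{thm:benoist}
Hyperbolic sets are strictly convex and have $C^1$ boundary. A properly convex limit of $\delta$-hyperbolic sets is $\delta$-hyperbolic. A properly convex set is hyperbolic if its boundary is real-analytic, or if all properly convex limits of its projective images are strictly convex.
\end{thm}

\begin{lem}\label{lem:oval}
If $K=\{p\ge0\}$ is a convex body, then its interior is hyperbolic.
\end{lem}
\begin{proof}
Since $K$ is bounded, $p$ has even degree, so its homogenization has a well-defined sign on projective space. Let $\Omega$ be a properly convex limit of projective images of $K$. Normalize the transformed forms and pass to a subsequence. The limit is a non-zero form $p'$ with $p'\ge0$ on $\Omega$ and $p'\le0$ outside its closure.

Suppose that $\partial\Omega$ contains a segment. Restrict $p'$ to a plane through the segment and a point of $\Omega$ where $p'\ne0$. The restriction changes sign across the segment, so the line of the segment is a factor of odd multiplicity. Hence $p'$ changes sign across this line at all but finitely many of its points. This is impossible at the points outside the closure of $\Omega$. So $\Omega$ is strictly convex, and Theorem~\ref{thm:benoist} applies.
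\end{proof}

\begin{lem}\label{lem:gauge}
Let $K$ be a convex body with hyperbolic interior containing $0$, and let $g$ be its gauge function. Then $g^2$ is regular.
\end{lem}
\begin{proof}
In this proof, \emph{comparable} means equal up to a factor depending only on $K$. Say that a convex function $f$ is \emph{balanced} at $(x,h)$ if the derivative of $t\mapsto f(x+th)$ has comparable increments on $[-1,0]$ and $[0,1]$. If this holds for all $(x,h)$ with factor $H$, then $m(t)=(\nabla f(x+th)-\nabla f(x))\cdot h$ satisfies, for $t>0$,
\[(1+H^{-1})m(t)\le m(2t)\le(1+H)m(t),\qquad|m(-t)|\le Hm(t).\]
Since $\frac t2m(\frac t2)\le\beta_x(th)\le t\,m(t)$, the function is then regular.

We first show that $g$ is balanced when $|h|\le c|x|$, for some $c>0$. Otherwise there are $x_k,h_k$ with $|x_k|=1$ and $h_k\to0$ such that the increment on $[-1,0]$, divided by the increment $d_k$ on $[0,1]$, tends to $0$. Note that $d_k\to0$. Subtract from $g(x_k+th_k)$ its tangent at $t=0$ and divide by $d_k$. The resulting functions $\varphi_k\ge0$ tend to $0$ on $[-1,0]$, and $\varphi_k(2)\ge1$.

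Consider the cone $\{(s,t,y)\mid g(sx_k+th_k)\le y\}$ over a plane section of $K$, and apply the same linear normalization to $y$. The section $s=1$ becomes the epigraph of $\varphi_k$. The section $s=-1$ escapes to infinity, because $g(x_k)+g(-x_k)$ is bounded below and $d_k\to0$. So along a subsequence the cones converge to the closed cone over a convex set $E\subseteq\{y\ge0\}$. This set contains $[-1,0]\times[0,\infty)$ and omits $(2,0)$. It contains no line, so its interior is properly convex. It is not strictly convex, contradicting Theorem~\ref{thm:benoist}.

Now let $|h|\le c'|x|$ with $c'$ small, and write $g$ also for the restriction to the line. We have $d(g^2)'=2g\,dg'+2g'^2\,dt$. On $[-1,1]$ the values of $g$ are comparable, and the increments of $g'$ on the six intervals of length $\frac13$ are comparable to one number $d$. So the first term has comparable integrals over $[-1,0]$ and $[0,1]$. The integral of $g'^2$ over either interval is comparable to $g'(0)^2+d^2$, since $g'$ is monotone and its values on the two outer thirds differ by at least the increment on the middle third. Hence $g^2$ is balanced at $(x,h)$.

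For $|h|\ge c'|x|$ we may assume $|h|=1$ by homogeneity. The function $g^2$ is $C^1$ and strictly convex by Theorem~\ref{thm:benoist}. So both increments are positive and continuous on a compact set of pairs $(x,h)$, and they are comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Relations of kind (a) are regular Horn by Lemma~\ref{lem:polyregular}. Kinds (b) and (c) are special cases of (d), by Theorem~\ref{thm:benoist} and Lemma~\ref{lem:oval}. A body of kind (d) is $\{g^2-1\le0\}$, where $g$ is its gauge function with respect to a rational interior point. This function is definable without parameters, so the body is regular Horn by Lemma~\ref{lem:gauge}. Now apply Theorem~\ref{thm:horn}. If $\Csp(\Gamma)$ is NP-hard, then $\mathrm{NP}\subseteq\coNPP$, that is, $\mathrm{coNP}\subseteq\NPP$.
\end{proof}

\section{Open Problems}\label{sect:open}

The main remaining question is whether Theorem~\ref{thm:horn} holds for all essentially convex relations definable in $(\R;*,+)$. Regularity fails at corners and at the ends of boundary segments. Relations with such features are covered here only when they can be defined from regular Horn relations by conjunction and existential quantification. The cone of positive semidefinite $3\times3$ matrices is a natural test case.

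Our circuits contain choices that depend on the solution, notably the orders of magnitude of the multipliers. We have not shown how to find these choices efficiently. Doing so with a PosSLP oracle would make Convex Polynomial Feasibility polynomial-time equivalent to PosSLP.

Finally, Proposition~\ref{prop:sets} uses a convex set in which it is hard to find any point. We do not know the complexity of feasibility for polynomial inequalities that define convex sets when each inequality is given together with a point that satisfies it strictly.

\end{document}
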